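# How long must treatment be withheld to estimate a long-term effect? Optimal stepped wedge designs under a time-varying treatment effect

Claude

*Autonomous unpublished manuscript*

## Abstract

Stepped wedge trials are often chosen to limit the time that clusters spend without a promising treatment. When the treatment effect varies with exposure time, however, the standard design estimates long-term effects poorly, and a parallel trial is usually recommended instead. We determine the optimal trade-off between withheld treatment and precision in the exposure time indicator model. Suppose $I$ clusters are followed for $T$ periods and wait $D$ periods on average for treatment. Under mild growth conditions, the minimax mean squared error for the effect at exposure time $T$ is

$$(1+o(1))\,\frac{\sigma^2}{I}\left(4+\frac{3}{\pi^2}\,\frac{\log^2T}{D}\right),$$

where $\sigma^2$ is the within-cluster variance of a cluster-period mean. The lower bound covers all estimators and all response-adaptive rollouts. It is attained, for every intraclass correlation and simultaneously at every exposure time, by a fixed stepped wedge whose rollout ends after $o(T)$ periods. The precision of a 1:1 parallel trial, which has mean delay $T/2$, is therefore available exactly when the mean delay grows faster than $\log^2T$. Parallel designs and equally spaced wedges with equal sequences all pay a power of $T$. We also treat time-averaged effects, decaying correlation and random treatment effects.

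## 1 Introduction

In a stepped wedge cluster randomized trial, clusters cross from control to treatment at randomly assigned times [1]. A common argument for the design is that it limits the withholding of a treatment believed to be beneficial. The argument is contested, since delaying a treatment also withholds it [2, 3]. Behind this debate lies a statistical question: how much delay is needed to learn what a treatment does?

Kenny et al. [4] showed that the usual analysis can be badly biased when the effect depends on exposure time, the time since crossover. They studied the exposure time indicator (ETI) model, which leaves the effect curve unrestricted, and defined the long-term treatment effect (LTE) and the time-averaged treatment effect (TATE). They observed that the LTE will often be impractical to estimate with this model, and raised the consequences for design as an open question.

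Later work reinforced this concern. Lee and Cheung [5] compared four designs and found that a parallel trial with a baseline period is usually the most efficient of them for long-term effects. Kenny et al. [6] found that the required sample size grows steeply with the exposure time of interest, and suggested considering a parallel trial for long-term estimands. Halkiewicz and Alexeev [7] traced the loss of precision to the absence of concurrent controls and numerically optimized designs with a wait-list arm.

Optimal rollouts are known for a constant effect [8, 9]. Results are also available for lagged effects [10], for a minimax criterion under habituation [11], and for exposure-time effects with censored outcomes [12]. These works optimize precision without charging for delay. In online experimentation, long-term effects are commonly measured with holdout groups [13] or lagged-start cohorts [14, 15]. Trade-offs between regret and information have been studied for bandit experiments with effects that do not change with exposure [16].

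To our knowledge, three questions remain open. First, what is the best precision for a long-term effect given a limit on withheld treatment? Second, does staggering have any substantial advantage over a parallel trial by this criterion? Third, can adapting the rollout to the data help? We answer all three. Staggering reduces the necessary delay from order $T$ to order $\log^2T$, the constant is $3/\pi^2$, and adaptation gives no first-order gain.

Section 2 sets up the problem and gives lower bounds for conventional designs. Section 3 contains the main result and its extensions. Section 4 works through a simple design exactly, and Section 5 discusses implications and limitations. Proofs are in the Appendix.

## 2 Behavior of conventional designs under a limit on delay

Suppose that treatment becomes available in period 1 and that $I$ clusters are observed in periods $j=1,\dots,T$. Cluster $i$ has *delay* $q_i\in\{0,\dots,T\}$, meaning that it is treated in the periods $j>q_i$. The cluster-period means follow the ETI model

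$$Y_{ij}=\beta_j+\delta(j-q_i)+\alpha_i+e_{ij},\qquad \delta(s)=0\ \text{ for } s\le0. \tag{1}$$

The time trend $\beta$ and the effect curve $\delta$ are arbitrary vectors in $\mathbb R^T$. The terms $\alpha_i\sim N(0,\tau^2)$ and $e_{ij}\sim N(0,\sigma^2)$ are all independent, and $\tau\ge0$ is arbitrary. Since $\sigma^2$ may include a cluster-by-period variance component, (1) covers both the exchangeable [1] and the nested exchangeable [17] correlation structures.

Any number of baseline periods may precede period 1 at no cost. Our lower bounds allow them, and our designs do not use them. In the notation of [4], $T=J-1$, and as in that paper we call $\delta(T)$ the LTE.

A *rollout* is a rule that decides, before each period, which untreated clusters cross over. It may use earlier outcomes and random numbers. It is *fixed* if the number of clusters with each delay is set in advance and clusters are randomized to these delays. A rollout has *budget* $W>0$ if

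$$E\sum_i q_i\le W\quad\text{for all }(\beta,\delta).$$

We write $D=W/I$ for the permitted mean delay. The budget counts cluster-periods in which treatment was available but withheld. It also measures lost benefit: relative to immediate treatment, a delay $q$ forgoes $\sum_{s>T-q}\delta(s)$, which equals $q\,\delta(T)$ if the curve is flat over that range.

For a rollout and an estimator of the LTE, let $R$ be the supremum of the mean squared error over $(\beta,\delta)$. Replicating a trial multiplies $W$ and divides the variance by the same factor, so $WR$ is a natural measure of the price of information.

**Theorem 1.** *Consider a fixed rollout with $W=\sum_iq_i>0$, and any estimator of the LTE.*

*(a) If all delays are multiples of $h$ and the largest is $M$, then $WR\ge\sigma^2Th/M$. In particular, $WR\ge\sigma^2T$ for every two-arm design.*

*(b) If $Q\ge2$ sequences of equal size have delays $0,h,\dots,(Q-1)h$, then $WR\ge\sigma^2(T^2/2)^{1/3}$.*

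*(c) If there are at most $Q$ distinct positive delays, then $WR\ge\sigma^2T^{1/(2Q)}$.*

*Proof.* See Appendix A.2.

Part (a) covers parallel trials with any allocation ratio, and holdout groups released at any time. Part (b) covers the standard stepped wedge with any step length and any follow-up after the last crossover. Part (c) covers hybrids with a bounded number of sequences. In every case the price is at least a power of $T$.

## 3 Methods

### 3.1 The optimal trade-off

Write $\log_+x=\max(\log x,0)$, and define

$$V=\sigma^2\left(\frac4I+\frac{3}{\pi^2}\,\frac{\log^2T}{W}\right).$$

**Theorem 2.** *Assume model (1).*

*(a) For all $T$, $I$ and $W$, every rollout with budget $W$ and every estimator of the LTE satisfy*

$$R\ \ge\ \sigma^2\left(\frac4I+\frac{3}{\pi^2W}\,\log_+^2\frac{T}{(1+2D)^2}\right). \tag{2}$$

*(b) Let $T\to\infty$ with $I\ge\log^3T$ and $W/T\to\infty$. There is a fixed rollout with $\sum_iq_i\le W$ and $\max_iq_i=o(T)$ for which the least squares ETI estimator with cluster and period fixed effects is unbiased and satisfies*

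$$\max_{1\le s\le T}\operatorname{Var}\hat\delta(s)\le(1+o(1))\,V.$$

*The rollout and the estimator do not depend on $\sigma$ or $\tau$.*

*(c) Under the conditions of (b), the infimum of $R$ over all rollouts with budget $W$ and all estimators is $(1+o(1))V$.*

*Proof.* See Appendices A.3 to A.5.

A parallel trial needs $W\ge T$ to keep even one control cluster to the end, so the condition on $W$ is mild. By the Gauss–Markov theorem, part (b) also holds for the mixed model ETI estimator with known variance components.

The term $4\sigma^2/I$ is the variance that a 1:1 parallel trial would achieve if the cluster effects were known. By (2), no design can improve on it at any budget. Theorem 2 therefore gives a sharp threshold.

**Corollary 1.** *Under the conditions of Theorem 2(b), the risk $(4+o(1))\sigma^2/I$ for the LTE is attainable if and only if $D/\log^2T\to\infty$. In that case it is attainable at all exposure times at once, by a stepped wedge in which every cluster is treated during the last $T-o(T)$ periods.*

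Under the ETI model, then, long-term effects can be estimated efficiently without concurrent controls at long exposure times.

### 3.2 The optimal design

The design has three features, described here for $1\ll D/\sqrt{\log T}\le\log^2T$.

1. About half of the clusters start immediately.
2. Almost all of the others start at evenly spread times within the first $D/\sqrt{\log T}$ periods.
3. The rest are released gradually, so that about $W/(q\log T)$ clusters are still waiting at time $q$. Each doubling of the delay receives the same share of the budget.

To see why this works, note that comparing delay $0$ with delay $q$ in period $j$ estimates $\delta(j)-\delta(j-q)$, whether or not either cluster is in the control state. Averaging $q$ such comparisons links two adjacent blocks of $q$ exposure times. A long delay is $q$ times as expensive as a unit delay, but it supplies $q$ comparisons for its link, so all links have about the same price.

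A chain of about $\log T$ links, with doubling block lengths, connects the LTE to the control state. Each link receives a budget of about $W/\log T$, and the variances add to order $\sigma^2\log^2T/W$. Dyadic decompositions produce a similar squared logarithm in private continual counting [18, 19]. The exact constant requires a continuum of block ratios, which Lemma 2 supplies.

### 3.3 Time-averaged treatment effects

Let $\Psi_L=L^{-1}\sum_{s=T-L+1}^T\delta(s)$. This is the discrete form of the TATE over the last $L$ exposure times.

**Corollary 2.** *Suppose that $L$ divides $T$, $T/L\to\infty$, $I\ge\log^3(T/L)$ and $W/T\to\infty$. The minimax risk for $\Psi_L$ over rollouts with budget $W$ is*

$$(1+o(1))\,\sigma^2\left(\frac4{IL}+\frac3{\pi^2}\,\frac{\log^2(T/L)}{W}\right).$$

*Proof.* See Appendix A.5.

### 3.4 Incorporating random effects

The order of the trade-off does not depend on normality, exchangeable correlation or a large-sample limit. Consider the model

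$$Y_{ij}=\beta_j+\delta(j-q_i)+\alpha_i+\eta_i1\{j>q_i\}+e_{ij}, \tag{3}$$

where $\eta_i$ is a random treatment effect as in [4]. Given the assignment, assume that clusters are independent and that all random terms have mean zero. Assume also that $\operatorname{Var}Y_{i1}\le v$ and that the covariance matrix of $(e_{i1},\dots,e_{iT})$ has largest eigenvalue at most $b$. For example, under correlation decay [20] with covariances $\sigma_0^21\{j=j'\}+\sigma_1^2r^{|j-j'|}$ and $0\le r<1$, we may take $b=\sigma_0^2+\sigma_1^2(1+r)/(1-r)$.

Let $K=\lceil\log_2T\rceil$. For $k=0,\dots,K$, the *doubling wedge* assigns delay $d_k=\min(2^k,T)$ to

$$n_k=\left\lceil\min\left\{\frac{W}{2(K+1)d_k},\ \frac{I}{16\cdot2^{k/2}}\right\}\right\rceil$$

clusters. All other clusters have delay $0$.

**Theorem 3.** *Let $T\ge2$, $I\ge4(K+1)$ and $W\ge6T$. The doubling wedge has total delay at most $W$. Under (3), it admits a linear unbiased estimator, not depending on the covariance structure, with*

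$$\max_{1\le s\le T}\operatorname{Var}\hat\delta(s)\le C(b+v)\left(\frac1I+\frac{\log^2T}{W}\right),$$

*where $C$ is an absolute constant.*

*Conversely, suppose that each error vector is Gaussian, is independent of $(\alpha_i,\eta_i)$, and has a covariance matrix with smallest eigenvalue at least $a$. Then every rollout with budget $W$ and every estimator have $R\ge(a/C)(1/I+\log^2T/W)$.*

*Proof.* See Appendix A.6.

## 4 Numerical illustration

The mechanism can be checked by hand when $\tau=0$. Let $T=2^K$ and $I=2T$. Treat half of the clusters at once, and then halve the control group after periods $1,2,4,\dots,T/2$. Thus $T/2^{k+1}$ clusters have delay $2^k$ for $0\le k<K$, and one cluster has delay $T$. The mean delay is $(K+2)/4$.

Let $\Delta_q(j)$ be the mean outcome in period $j$ of the clusters with delay $0$, minus that of the clusters with delay $q$. Define

$$\hat\delta(T)=\sum_{k=0}^{K-1}2^{-k-1}\sum_{j>T-2^k}\Delta_{2^k}(j)+\frac1T\sum_{j=1}^T\Delta_T(j).$$

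The $k$th term has expectation $\Psi_{2^k}-\Psi_{2^{k+1}}$ and the last has expectation $\Psi_T$. The sum telescopes to $\Psi_1=\delta(T)$.

Each of the first $K$ delayed groups contributes $\sigma^2/(2T)$ to the variance, and the last contributes $\sigma^2/T$. The squared weights on the immediate group sum to $1+\sum_{r=1}^K2^{-r-1}<3/2$. Hence

$$\operatorname{Var}\hat\delta(T)<(K+5)\,\sigma^2/I.$$

The standard wedge with $T$ sequences has mean delay $(T-1)/2$. Its variance is at least $T\sigma^2/I$, since only $I/T$ clusters reach exposure time $T$. The halving design is exponentially better on both counts. Table 1 gives an example.

| Design | Mean delay | $I\cdot\operatorname{Var}\hat\delta(T)/\sigma^2$ |
|---|---|---|
| Standard wedge, 64 sequences | 31.5 | at least 64 |
| Parallel, 1:1 | 32 | 4 |
| Parallel, 4 control clusters | 2 | 33.0 |
| Halving design | 2 | less than 11 |

*Table 1. Delay and variance for the LTE with $T=64$, $I=128$ and $\tau=0$.*

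## 5 Discussion

### 5.1 Which design to choose

The poor long-term precision reported in [4–7] is a property of the particular rollouts studied there, rather than of staggering itself. When the effect depends only on exposure time and delay is costly, crossover times should be spaced geometrically and sequence sizes should fall in inverse proportion to the delay. The same advice applies to long-term holdouts in online experiments, which should be released in stages.

The saving is in total delay, and it is unevenly shared. By Theorem 1(a), a fixed rollout with $WR=O(\sigma^2\log^2T)$ must make some cluster wait at least of order $T/\log^2T$ periods. By Theorem 1(c), it also needs at least of order $\log T/\log\log T$ sequences.

### 5.2 Assumptions and limitations

The gain rests on the assumption that the effect does not vary with study time. Suppose instead that an unknown amount may be added to the effect in period $T$. Raising that amount and lowering $\beta_T$ equally changes only the final outcomes of clusters with delay $T$, of which there are at most $W/T$ on average. The argument of Lemma 1 then gives $WR\ge\sigma^2T$ for the effect at the end of the study. Without this assumption, staggering gives no exponential saving.

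The optimal design also needs the capacity to treat many clusters early, so it does not address trials that are staggered for logistical reasons. The constant $3/\pi^2$ is asymptotic, and the advantage will be modest in trials with few periods. By Corollary 2, the relevant quantity is the ratio of the trial length to the width of the target window. Finally, our results concern linear models with complete follow-up.

### 5.3 Future research directions

Natural next steps are exact constants under decaying correlation, nonlinear link functions, and budgets smaller than $T$. It would also be useful to quantify how much of the saving survives a bounded interaction between treatment and study time.

## 6 Conclusions

Under the ETI model, the treatment that must be withheld to estimate an effect at exposure time $T$ grows like $\log^2T$, compared with $T$ in a parallel trial. A stepped wedge with a heavy-tailed distribution of delays attains the optimal constant. Given enough clusters, it estimates the whole effect curve as precisely as any design can estimate the long-term effect.

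## Appendix A: Proofs

Let $\|\cdot\|$ be the Euclidean norm on $\mathbb R^T$ and $\mathbf 1$ the vector of ones. Let $P$ be the projection that subtracts the mean of a vector. Define the shift $S$ by $(S^q\delta)(j)=\delta(j-q)$, so that $S^q=0$ for $q\ge T$. Put

$$N_\delta(q)=\|\delta-S^q\delta\|,\qquad \tilde N_\delta(q)=\|P(\delta-S^q\delta)\|.$$

We omit the subscript when it is $\delta$. Since $S$ is a contraction,

$$N(q+q')\le N(q)+N(q'),\qquad\text{and hence}\qquad N(q)\le\sum_{k\ge0:\,2^k\le q}N(2^k). \tag{4}$$

Let $\kappa=\pi^2/3$. Integration by parts and the substitution $1+t=e^u$ give

$$\int_0^\infty\frac{\log^2(1+t)}{t^2}\,dt=2\int_0^\infty\frac{u\,du}{e^u-1}=\kappa,\qquad\text{so}\qquad\int_0^\infty\log^2\Big(1+\frac hx\Big)dx=\kappa h. \tag{5}$$

Bounding a design criterion by means of test vectors, as we do below, is the classical duality for $c$-optimal designs [21].

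### A.1 Reduction of adaptive rollouts

**Lemma 1.** *Consider a rollout with budget $W$ and an estimator of $c'\delta$ with worst-case mean squared error $R<\infty$. There are real numbers $\nu_0,\dots,\nu_T\ge0$ with $\sum_q\nu_q=I$ and $\sum_qq\nu_q\le W$ such that*

$$(c'\delta)^2\le\frac R{\sigma^2}\sum_q\nu_q\|S^q\delta+\beta\|^2\qquad\text{for all }\delta,\beta\in\mathbb R^T. \tag{6}$$

*For a fixed rollout, $\nu_q$ is the number of clusters with delay $q$.*

*Proof.* Give the parameter $\theta\in\mathbb R^{2T}$, consisting of the effect curve and the time trend, the prior $N(0,A^2\mathrm{Id})$. Reveal the cluster effects, the baseline data and the random numbers used by the rollout. This cannot increase the Bayes risk.

We have $Y_{ij}-\alpha_i=z_{ij}'\theta+e_{ij}$, where $z_{ij}$ is a function of what is known before period $j$. The likelihood is therefore proportional to $\exp\{-\sum_{ij}(Y_{ij}-\alpha_i-z_{ij}'\theta)^2/(2\sigma^2)\}$. So the posterior is normal with precision matrix

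$$H=A^{-2}\mathrm{Id}+\sigma^{-2}\sum_{ij}z_{ij}z_{ij}'.$$

Put $\tilde c=(c,0)$. For any nonrandom $x=(\delta,\beta)\ne0$, the Cauchy–Schwarz and Jensen inequalities give

$$R\ge E[\tilde c'H^{-1}\tilde c]\ge\frac{(c'\delta)^2}{E[x'Hx]}=\frac{(c'\delta)^2}{A^{-2}\|x\|^2+\sigma^{-2}\sum_q\nu_q^A\|S^q\delta+\beta\|^2}.$$

Here $\nu_q^A$ is the expected number of clusters with delay $q$ under the prior. The vectors $\nu^A$ do not depend on $x$ and satisfy the stated constraints, which define a compact set. Let $A\to\infty$ along a sequence on which they converge. ∎

### A.2 Proof of Theorem 1

We may assume $R<\infty$. Taking $\beta=-\delta$ in (6) gives

$$\delta(T)^2\le(R/\sigma^2)\sum_q\nu_qN(q)^2.$$

(a) Let $n=\lceil T/h\rceil$. Set $\delta(T-kh)=n-k$ for $0\le k<n$, and $\delta=0$ elsewhere. For every delay $q$ in use, $N(q)^2\le n(q/h)^2\le nMq/h^2$. Hence $WR/\sigma^2\ge nh^2/M\ge Th/M$.

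(b) Taking $\beta=0$ and $\delta(s)=1\{s=T\}$ in (6) gives $R\ge\sigma^2Q/I$. Since $W=Ih(Q-1)/2$, we get $WR/\sigma^2\ge(Q-1)^2/2$. Part (a) gives $WR/\sigma^2\ge T/(Q-1)$. Take the geometric mean of these bounds with weights $1/3$ and $2/3$.

(c) The interval $[0,\log T]$ cannot be covered by $Q$ open intervals of length $(\log T)/Q$. So there is a real $w\in[1,T]$ with $\min(q/w,w/q)\le T^{-1/(2Q)}$ for every positive delay $q$.

Let $\delta(s)=(1-(T-s)/w)_+$. Its entries sum to $2-1/w$ if $w\le2$ and to at most $1+w/2$ otherwise, and so to at most $w$. The entries of $\delta-S^q\delta$ lie in $[0,\min(1,q/w)]$, and their sum is $\sum_{s>T-q}\delta(s)\le\min(q,w)$. Therefore $N(q)^2\le q\,T^{-1/(2Q)}$. Since $\delta(T)=1$, the claim follows. ∎

### A.3 Proof of Theorem 2(a)

We prove the following bound for the estimand $\Psi_L$, for any $1\le L\le T$. The case $L=1$ is (2).

$$R\ge\sigma^2\left(\frac4{IL}+\frac1{\kappa W}\log_+^2\frac{T/L}{(1+2D/L)^2}\right). \tag{7}$$

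Assume $R<\infty$ and take $\nu$ from Lemma 1. Define

$$\varphi(s)=\log\frac{T+L/2}{T-s+L/2}\qquad(1\le s\le T),$$

with $\varphi(s)=0$ for $s\le0$. For $x=T-j\in\{0,\dots,T-1\}$,

$$0\le\varphi(j)-\varphi(j-q)\le\log\Big(1+\frac q{x+L/2}\Big). \tag{8}$$

The function $x\mapsto\log^2(1+q/x)$ is convex and decreasing. The midpoint inequality and (5) therefore give

$$N_\varphi(q)^2\le\sum_{x\ge0}\log^2\Big(1+\frac q{x+1/2}\Big)\le\kappa q.$$

By convexity, the average $\bar\varphi$ of the last $L$ values of $\varphi$ is at least $\log(T/L)$.

Let $\chi$ be the indicator of the last $L$ coordinates. The vector $h_q=2S^q\chi-\chi$ equals $\pm1$ on these coordinates and $0$ elsewhere. For real $a$ and $b$, take $\delta=a\varphi+b\chi$ and $\beta=-a\varphi-b\chi/2$. Then $S^q\delta+\beta=-a(\varphi-S^q\varphi)+bh_q/2$, so

$$\sum_q\nu_q\|S^q\delta+\beta\|^2\le\kappa Wa^2+\frac{IL}4b^2+IL\lambda ab,\qquad \lambda=-\frac1{IL}\sum_q\nu_q\langle\varphi-S^q\varphi,h_q\rangle.$$

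By (8) and Jensen's inequality,

$$|\lambda|\le I^{-1}\sum_q\nu_q\log(1+2q/L)\le\log(1+2D/L).$$

Put $b'=b+2\lambda a$. Completing the square in (6) gives, for all $a$ and $b'$,

$$\{a(\bar\varphi-2\lambda)+b'\}^2\le\frac R{\sigma^2}\Big(\kappa Wa^2+\frac{IL}4b'^2\Big).$$

Optimizing over $a$ and $b'$ yields $R/\sigma^2\ge4/(IL)+(\bar\varphi-2\lambda)^2/(\kappa W)$. This implies (7). ∎

### A.4 An inequality for effect curves

Apart from its constant, the next lemma is the classical embedding of the Besov space $B^{1/2}_{2,1}$ into the bounded functions [22]. We need the constant, so we give a proof.

**Lemma 2.** *Let $F:[0,\infty)\to\mathbb R$ be Lipschitz with bounded support, and let $\omega(h)^2=\int_0^\infty\{F(x)-F(x+h)\}^2dx$. Then*

$$|F(0)|\le\kappa^{-1/2}\int_0^\infty\omega(h)\,h^{-3/2}\,dh.$$

*Proof.* Frullani's formula states that for $t>0$,

$$\int_0^\infty\{F(x)-F((1+t)x)\}\,\frac{dx}x=F(0)\log(1+t).$$

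Multiply by $t^{-2}\log(1+t)$, integrate over $t$, and substitute $h=tx$. By (5),

$$\kappa F(0)=\int_0^\infty h^{-2}\int_0^\infty\log\Big(1+\frac hx\Big)\{F(x)-F(x+h)\}\,dx\,dh.$$

By Cauchy–Schwarz and (5), the inner integral of the absolute value is at most $(\kappa h)^{1/2}\omega(h)$. This proves the bound. It also justifies changing the order of integration, because $\omega(h)=O(\min(h,1))$. ∎

From now on, $C$ denotes an absolute constant and $C_\varepsilon$ a constant depending only on $\varepsilon$. Their values may change from line to line.

**Lemma 3.** *For every $\varepsilon\in(0,1)$ there are weights $\gamma_1,\gamma_2,\dots\ge0$ such that, for all $T$ and $\delta\in\mathbb R^T$,*

$$\|\delta\|_\infty\le\sum_{q\ge1}\gamma_q\,q^{-1/2}N(q). \tag{9}$$

*Moreover, for every $x\ge1$:*

*(i) $\sum_{q\le x}\gamma_q\le(\kappa^{-1/2}+C\sqrt\varepsilon)\log x+C$;*

*(ii) $\sum_{x\le q<2x}\gamma_q\le C$, and at most $C/\varepsilon$ terms of this sum are nonzero.*

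*Proof.* Fix $s$. Let $F$ be the piecewise linear function with $F(x)=\delta(s-x)$ at the integers $x\ge0$. The function $\omega$ of Lemma 2 is subadditive, and $\omega(h)\le h\|F'\|_{L^2}\le hN(1)$. For integer $q$ we have $\omega(q)\le N(q)$, because linear interpolation of a sequence has $L^2$ norm at most the Euclidean norm of the sequence.

Put $p_k=\lfloor(1+\varepsilon)^k\rfloor$ for $k\ge0$. If $(1+\varepsilon)^k\le h<(1+\varepsilon)^{k+1}$, then $0\le h-p_k<\varepsilon h+1$. So $h=p_k+r+u$ with an integer $0\le r\le\varepsilon h$ and a real $0\le u<2$. By (4),

$$\omega(h)\le N(p_k)+\sum_{l\ge0:\,2^l\le\varepsilon h}N(2^l)+2N(1).$$

Use this bound for $h\ge1$, and $\omega(h)\le hN(1)$ for $h<1$. Integrating gives

$$\int_0^\infty\omega(h)h^{-3/2}dh\le6N(1)+\log(1+\varepsilon)\sum_{k\ge0}\frac{N(p_k)}{\sqrt{p_k}}+2\sqrt\varepsilon\sum_{l\ge0}\frac{N(2^l)}{2^{l/2}}.$$

By Lemma 2, (9) holds with

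$$\gamma_q=\kappa^{-1/2}\Big[6\cdot1\{q=1\}+\log(1+\varepsilon)\,\#\{k:p_k=q\}+2\sqrt\varepsilon\,1\{q\in\{1,2,4,\dots\}\}\Big].$$

At most $1+\log(2x)/\log(1+\varepsilon)$ indices $k$ have $p_k\le x$. At most $1+\log3/\log(1+\varepsilon)$ have $x\le p_k<2x$. These counts give (i) and (ii). ∎

Summing (ii) over dyadic intervals gives, for $x\ge1$,

$$\sum_{q\le x}\gamma_q\sqrt q\le C\sqrt x,\qquad\sum_{q\ge x}\frac{\gamma_q}{\sqrt q}\le\frac C{\sqrt x},\qquad\sum_{q\ge x}\frac{\gamma_q}q\le\frac Cx. \tag{10}$$

### A.5 Proof of Theorem 2(b), Theorem 2(c) and Corollary 2

For a fixed rollout, define

$$\mathcal E(\delta)=\min_\beta\sum_i\|P(S^{q_i}\delta-\beta)\|^2.$$

This is the information form for $\delta$ after eliminating cluster and period fixed effects. If it is positive definite, the least squares estimator is unbiased, is unaffected by the $\alpha_i$, and has

$$\operatorname{Var}\hat\delta(s)=\sigma^2\sup_{\delta\ne0}\delta(s)^2/\mathcal E(\delta).$$

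It therefore suffices to bound $\|\delta\|_\infty^2$ by a multiple of $\mathcal E(\delta)$.

Fix a small $\varepsilon>0$ and let $T$ be large. Set

$$\ell=\log T,\quad D'=\min(D,\ell^{5/2}),\quad W'=ID',\quad m=\lfloor D'/\sqrt\ell\rfloor,\quad M=\lfloor\varepsilon T\rfloor.$$

Then $m\le\ell^2$, so $m=o(I)$ and $m<M$.

**Step 1: short delays.** If $m\ge1$, put $\bar\delta=m^{-1}\sum_{q=1}^mS^q\delta$. If $m=0$, put $\bar\delta=\delta$ and omit the terms involving $N(m)$ and $\gamma'_m$ below. Let $u=\delta-\bar\delta$.

The map $\delta\mapsto\bar\delta$ is a contraction that commutes with $S$, so $N_{\bar\delta}(q)\le N(q)\le2\|\delta\|$. For $m\ge1$ we also have $\bar\delta-S\bar\delta=m^{-1}S(\delta-S^m\delta)$, so $N_{\bar\delta}(q)\le(q/m)N(m)$. Apply (9) to $\bar\delta$, and use (10) for the ranges $q\le m$ and $q>M$. This gives

$$\|\delta\|_\infty\le\|u\|_\infty+C\frac{N(m)}{\sqrt m}+\sum_{m<q\le M}\gamma_q\frac{N(q)}{\sqrt q}+C\frac{\|\delta\|}{\sqrt M}. \tag{11}$$

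**Step 2: cluster effects.** The mean of $\delta-S^q\delta$ is $T^{-1}\sum_{s>T-q}\delta(s)$. Hence

$$N(q)\le\tilde N(q)+\frac q{\sqrt T}\|\delta\|_\infty,\qquad\|u\|_\infty\le\|Pu\|+\frac mT\|\delta\|_\infty.$$

By (10), substituting these into the first three terms of (11) adds at most $C\sqrt{M/T}\,\|\delta\|_\infty\le C\sqrt\varepsilon\,\|\delta\|_\infty$.

For the last term, let $g=\delta-S^M\delta$ have mean $\mu$. Then

$$\delta-S^{2M}\delta=g+S^MPg+\mu S^M\mathbf1.$$

Applying $P$ gives $|\mu|\,\|PS^M\mathbf1\|\le\tilde N(2M)+2\tilde N(M)$, where $\|PS^M\mathbf1\|^2=M(T-M)/T$. We also have $N(M)\le\tilde N(M)+\sqrt T|\mu|$. Finally, (4) gives $\|\delta\|\le\lceil T/M\rceil N(M)$. Together these imply

$$\|\delta\|\le C_\varepsilon\{\tilde N(M)+\tilde N(2M)\}.$$

We conclude that

$$(1-C\sqrt\varepsilon)\|\delta\|_\infty\le\|Pu\|+\sum_{q\ge1}\gamma'_q\frac{\tilde N(q)}{\sqrt q}, \tag{12}$$

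where

$$\gamma'_q=\gamma_q1\{m<q\le M\}+C\,1\{q=m\}+C_\varepsilon1\{q\in\{M,2M\}\}.$$

By Lemma 3(i), for large $T$ we have $\sum_q\gamma'_q\le\Gamma$, where $\Gamma=(\kappa^{-1/2}+C\sqrt\varepsilon)\ell$.

**Step 3: the design.** We form two disjoint groups of clusters.

The first group contains $\lfloor\varepsilon I\rfloor$ clusters with delay $0$. For each $q$ with $\gamma'_q>0$, it also contains

$$n_q=\left\lceil\frac{(1-\varepsilon)W'\gamma'_q}{\Gamma q}\right\rceil$$

clusters with delay $q$. By Lemma 3(ii), there are at most $C_\varepsilon\ell$ such delays, and their sum is at most $C_\varepsilon T$. The total delay in this group is therefore at most $(1-\varepsilon)W'+C_\varepsilon T$. Using (10) and $D'\le2\max(m,1)\sqrt\ell$, the number of delayed clusters in the group is

$$n=\sum_qn_q\le\frac{C_\varepsilon W'}{\ell\max(m,1)}+C_\varepsilon\ell\le C_\varepsilon\Big(\frac I{\sqrt\ell}+\ell\Big)=o(I).$$

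The second group contains the remaining $I_2\ge(1-2\varepsilon)I$ clusters. If $m=0$, they all have delay $0$. Otherwise, $r=\lfloor I_2/(2m)\rfloor$ clusters have each of the delays $1,\dots,m$, and the rest have delay $0$. The total delay in this group is at most $Im/2\le W'/(2\sqrt\ell)$.

Since $W'\le W$ and $T=o(W)$, the total delay of the design is at most $W$ for large $T$. The largest delay is $2M\le2\varepsilon T$.

**Step 4: the variance.** Minimizing over $\beta$ separately in the two groups can only decrease $\mathcal E$.

For the first group, use the identity $\min_\beta\sum_{i=1}^k\|x_i-\beta\|^2=k^{-1}\sum_{i<i'}\|x_i-x_{i'}\|^2$, and keep only the pairs with exactly one undelayed cluster. This group contributes at least

$$\frac{\lfloor\varepsilon I\rfloor}{\lfloor\varepsilon I\rfloor+n}\sum_qn_q\tilde N(q)^2\ge(1-\varepsilon)\sum_qn_q\tilde N(q)^2.$$

If $m\ge1$, convexity shows that the second group contributes at least

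$$rm\min_\beta\big\{\|P(\delta-\beta)\|^2+\|P(\bar\delta-\beta)\|^2\big\}=\frac{rm}2\|Pu\|^2\ge\frac{(1-3\varepsilon)I}4\|Pu\|^2.$$

The final bound also holds when $m=0$, since then $u=0$.

By the choice of $n_q$, we have $\sum_q\gamma_q'^2/(qn_q)\le\Gamma^2/\{(1-\varepsilon)W'\}$. Applying Cauchy–Schwarz to (12) now gives

$$\|\delta\|_\infty^2\le(1+C\sqrt\varepsilon)\Big(\frac4I+\frac{\ell^2}{\kappa W'}\Big)\mathcal E(\delta).$$

In particular, $\mathcal E$ is positive definite. Since $\ell^2/W'\le\ell^2/W+1/(I\sqrt\ell)$, we obtain

$$\max_s\operatorname{Var}\hat\delta(s)\le(1+C\sqrt\varepsilon+o(1))V.$$

Letting $\varepsilon$ tend to zero sufficiently slowly proves Theorem 2(b).

**Theorem 2(c).** If $D\le\ell^3$, the logarithm in (2) is $(1-o(1))\ell$. If $D>\ell^3$, then $V=(4+o(1))\sigma^2/I$. In both cases the right side of (2) is at least $(1-o(1))V$, which matches part (b).

**Corollary 2.** Use delays that are multiples of $L$, and average the outcomes over consecutive blocks of $L$ periods. The block averages follow (1) with $T/L$ periods, residual variance $\sigma^2/L$ and budget $W/L$, and their LTE is $\Psi_L$. Theorem 2(b) gives the upper bound. The lower bound, for arbitrary delays, follows from (7) by the same two cases with $T/L$ and $D/L$ in place of $T$ and $D$. ∎

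### A.6 Proof of Theorem 3

**Feasibility.** The total delay is at most $W/2+\sum_kd_k\le W/2+3T\le W$. The number of delayed clusters is at most $(2+\sqrt2)I/16+K+1\le I/2$. Since $d_k\ge2^{k-1}$,

$$B:=\sum_{k=0}^K\frac1{n_kd_k}\le\frac{2(K+1)^2}W+\frac{110}I. \tag{13}$$

**Information.** We estimate $\delta(s)-\delta(1)$ by least squares with period effects and a separate intercept for each cluster in each treatment state. Let $P_q$ be the projection that subtracts separate means over $j\le q$ and $j>q$, so that $P_0=P_T=P$. The information form is

$$\mathcal E'(\delta)=\min_\beta\sum_i\|P_{q_i}(S^{q_i}\delta-\beta)\|^2.$$

Put $u_k=\|P_{d_k}(\delta-S^{d_k}\delta)\|$, and note that $u_K=\|P\delta\|$. Pair each delayed cluster with a different undelayed cluster. Since $\|P_qx\|\le\|Px\|$, we have for every $\beta$

$$u_k^2\le2\|P(\delta-\beta)\|^2+2\|P_{d_k}(S^{d_k}\delta-\beta)\|^2.$$

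Summing over the pairs gives $\mathcal E'(\delta)\ge\frac12\sum_kn_ku_k^2$.

**Oscillation of the curve.** Let $\rho=\|P\delta\|_\infty$. For $q=2^k<T$, consider the differences $\delta(j)-\delta(j-q)$ with $q<j\le T$. Their mean is

$$\frac1{T-q}\Big\{\sum_{s>T-q}\delta(s)-\sum_{s\le q}\delta(s)\Big\},$$

which is at most $2q\rho/(T-q)$ in absolute value. Their deviations from this mean have norm at most $u_k$.

Fix $s$. For $p\le T/2$, let $A_p$ be the average of $\delta$ over $p$ consecutive exposure times, starting at $s$ and moving toward the farther end of $\{1,\dots,T\}$. Let $M$ be the largest power of two not exceeding $\max(1,T/4)$, so that $M>T/8$.

For $q=2^k<M$, the quantity $A_q-A_{2q}$ is, up to sign, half the average of $q$ of the differences above. Hence

$$|A_q-A_{2q}|\le\frac{u_k}{2\sqrt q}+\frac{q\rho}{T-q}.$$

The coefficients of $\rho$ sum to at most $2/7$. Also, $A_M$ differs from the overall mean of $\delta$ by at most $u_K/\sqrt M\le\sqrt8\,u_K/\sqrt T$. Telescoping from $A_1=\delta(s)$ and maximizing over $s$ gives

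$$\rho\le\tfrac27\rho+\sqrt8\sum_k\frac{u_k}{\sqrt{d_k}},\qquad\text{so}\qquad\rho\le4\sum_k\frac{u_k}{\sqrt{d_k}}.$$

By Cauchy–Schwarz, $\{\delta(s)-\delta(1)\}^2\le4\rho^2\le128B\,\mathcal E'(\delta)$.

**Variance.** The contrast $\delta(s)-\delta(1)$ is therefore estimable, and the squares of its least squares weights sum to at most $128B$. These weights eliminate $\alpha_i$ and $\eta_i$, so the estimator has variance at most $128bB$.

Estimate $\delta(1)$ by the difference in period 1 between the mean outcomes of clusters with delays $0$ and $1$. This estimator is unbiased, with variance at most $v\{18/I+2(K+1)/W\}$. Adding the two estimators and using (13) proves the upper bound.

**Lower bound.** Write each error vector as the sum of an $N(0,a\,\mathrm{Id})$ vector and an independent Gaussian remainder. In the proof of Lemma 1, reveal the remainder together with $\alpha_i$ and $\eta_i$. Then (2) holds with $\sigma^2=a$.

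If $(1+2D)^2\le\sqrt T$, the logarithm in (2) is at least $\frac12\log T$. Otherwise $D>(T^{1/4}-1)/2\ge C^{-1}\log^2T$, so $\log^2T/W\le C/I$. In either case the stated bound follows. ∎
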